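# A short route to the boundary behavior of the shape function in directed percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g$ be the shape function of directed last-passage percolation on $\mathbb Z_+^d$ with i.i.d. weights of mean $\mu$ and variance $\sigma^2$. Under integral conditions on the tails, Martin proved that $g$ is continuous up to the boundary of the orthant, and that $g(1,\alpha)=\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha)$ when $d=2$. We give short, self-contained proofs of both theorems under the original hypotheses. Universality comes from a Taylor expansion applied to one antidiagonal at a time, and the constant $2$ from a single computation with Bernoulli weights. The shape theorem for the associated growth models follows as a corollary.

## 1. Introduction

Place i.i.d. real weights on the vertices of $\mathbb Z_+^d$, and let $T(\mathbf z)$ be the largest total weight of a directed path from the origin to $\mathbf z$. The first-order growth of $T$ is described by the *shape function*
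$$g(\mathbf x)=\lim_{n\to\infty}n^{-1}\,\mathbb E\,T(\lfloor n\mathbf x\rfloor).$$
This function is known explicitly only in special cases, such as exponential weights in the plane [20]. Martin [16] established two general facts about it. The first is continuity on the closed orthant, previously known in the plane from work on queues in series [2, 12]. The second is that, in the plane, the leading correction to $g$ near an axis is $2\sigma\sqrt\alpha$ whatever the weight distribution.

The proofs in [16] draw on five outside results. Continuity uses a concentration inequality of Talagrand and a growth bound for greedy lattice animals [15]. The asymptotics use Seppäläinen's formula for a Bernoulli model [21], a nonuniform Berry–Esseen theorem, and Rost's formula [20]. These are combined through a moment-matching truncation, a grouping of sites into blocks, and a comparison with Gaussian weights. The arguments have since been adapted to random environments [14] and to polymers [1].

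We prove the same two theorems using only the bounded differences inequality, Fekete's lemma and the law of large numbers.

The main simplification is in the proof of universality. We smooth the maximum over paths and exchange the weights of a whole antidiagonal at once. Every path meets an antidiagonal exactly once, so the errors add up over the length of the path and not over the area of the rectangle. Any bounded weight can then be compared directly with a fair coin. No blocks, central limit theorem, Gaussian weights or exponential weights are needed, and truncation need not preserve moments. For bounded weights we also obtain an error term $O(\alpha^{2/3}\log(1/\alpha))$.

For continuity, we observe that deleting steps at prescribed times leaves an exact copy of a shorter passage time. This gives one modulus of continuity for the interior and all the faces together. A count of chains replaces the lattice animals bound.

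Several ingredients are borrowed.

- From [16] we keep the union bound over the positions of a few steps, the use of truncation and level sets, and the shear comparison with the model of [21].
- Lindeberg's method was applied to smoothed maxima by Chatterjee [8], to last-passage percolation in thin rectangles by Suidan [22], and to polymers by Ransford [19]. Expanding over one time slice is familiar in polymer theory; see, for example, [9]. Thin rectangles can also be treated by coupling with Brownian motion [3, 6, 18].
- The Bernoulli estimates are consequences of Seppäläinen's formula [21]. We prove them directly by the method of sources and sinks [7], which was developed for discrete models in [4].
- Counting chains is the classical first-moment bound for increasing subsequences [13]. Exponential sums of a similar kind appear in [5].

We do not try to weaken the tail conditions. A finite second moment does not ensure that $g$ is finite in the plane [11], and the exact condition for finiteness was recently found by Baslingker, Spivak and Virág [5].

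Section 2 states the results. Sections 3 and 4 prove them and are independent of each other. Section 5 deduces the shape theorem.

## 2. Notation and main results

Fix $d\ge2$. Write $\|\mathbf x\|=\sum_i|x_i|$, let $\mathbf e_1,\dots,\mathbf e_d$ be the unit vectors, and order points coordinatewise. The weights $X(\mathbf v)$, $\mathbf v\in\mathbb Z_+^d$, are independent copies of a random variable $X$ with distribution function $F$ and finite mean $\mu$.

Let $\Pi(\mathbf z)$ be the set of paths from $\mathbf 0$ to $\mathbf z$ with steps in $\{\mathbf e_1,\dots,\mathbf e_d\}$. As in [16], the final vertex is not counted. Thus a path contains exactly one vertex from each *level* $\{\mathbf v:\|\mathbf v\|=t\}$, $0\le t<\|\mathbf z\|$. Put
$$T(\mathbf z)=\max_{\pi\in\Pi(\mathbf z)}\sum_{\mathbf v\in\pi}X(\mathbf v),\qquad D(\mathbf z)=\mathbb E\,T(\mathbf z)-\mu\|\mathbf z\|.$$

The function $D$ is nonnegative, by considering a fixed path, and superadditive, by concatenating paths. It is therefore nondecreasing, and $n\mapsto D(\lfloor n\mathbf x\rfloor)$ is superadditive. By Fekete's lemma,
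$$g(\mathbf x)=\lim_{n\to\infty}\frac{\mathbb E\,T(\lfloor n\mathbf x\rfloor)}n\in[\mu\|\mathbf x\|,\infty]$$
exists for every $\mathbf x\in\mathbb R_+^d$. By monotonicity of $D$ the limit may be taken along real $n$, so $g$ is positively homogeneous.

The two main results are Theorem 2.3 (with Proposition 2.2) and Theorem 2.4 of [16].

**Theorem 2.1.** *Suppose that $\mathbb E|X|<\infty$ and*
$$\int_0^\infty(1-F(s))^{1/d}\,ds<\infty.\tag{2.1}$$
*Then $g$ is finite and continuous on all of $\mathbb R_+^d$.*

**Theorem 2.2.** *Let $d=2$, let $X$ have mean $\mu$ and variance $\sigma^2$, and suppose that*
$$\int_0^\infty(1-F(s))^{1/2}\,ds<\infty,\qquad\int_{-\infty}^0F(s)^{1/2}\,ds<\infty.\tag{2.2}$$
*Then $g(1,\alpha)=\mu+2\sigma\sqrt\alpha+o(\sqrt\alpha)$ as $\alpha\downarrow0$.*

Replacing $X$ by $-X$ gives the corresponding first-passage statements.

We write $T_W,D_W,g_W$ for the same objects built from i.i.d. weights $W(\mathbf v)$. For jointly i.i.d. weights $W,W'$ and constants $a\ge0$, $b\in\mathbb R$,
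$$T_{W+W'}\le T_W+T_{W'},\qquad T_{aW+b}(\mathbf z)=aT_W(\mathbf z)+b\|\mathbf z\|.\tag{2.3}$$
An integrable $W$ satisfies $W-\mathbb EW=\int_{\mathbb R}[\mathbf 1\{W>s\}-\mathbb P(W>s)]\,ds$. The maximum of an integral is at most the integral of the maximum, so
$$D_W(\mathbf z)\le\int_{\mathbb R}D_{\mathbf 1\{W>s\}}(\mathbf z)\,ds.\tag{2.4}$$
Fubini's theorem applies because the centered indicator has $L^1$ norm $2\,\mathbb P(W>s)\mathbb P(W\le s)$, which is integrable in $s$.

Finally, $X^{(L)}=(X\wedge L)\vee(-L)$ denotes the truncation of $X$ at $\pm L$.

## 3. Continuity up to the boundary

### 3.1. Bounded weights

We use the bounded differences inequality [17] in the following form. If $Z$ is a function of $N$ independent random vectors, and changing any one of them changes $Z$ by at most $c$, then $\mathbb Ee^{\lambda(Z-\mathbb EZ)}\le e^{\lambda^2Nc^2/8}$ for all real $\lambda$.

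If $|X|\le L$, changing all the weights on one level changes $T(\mathbf z)$ by at most $2L$. Hence
$$\mathbb E\,e^{\lambda(T(\mathbf z)-\mathbb ET(\mathbf z))}\le e^{\lambda^2L^2\|\mathbf z\|/2}.\tag{3.1}$$

**Lemma 3.1.** *If $|X|\le L$, then for all $\mathbf x\in\mathbb R_+^d$, $h>0$ and $1\le j\le d$,*
$$|g(\mathbf x+h\mathbf e_j)-g(\mathbf x)|\le Lh+L\sqrt{2\|\mathbf x\|\,h\log\frac{e(\|\mathbf x\|+h)}h}.$$
*In particular, $g$ is continuous on $\mathbb R_+^d$.*

*Proof.* Let $\|\mathbf z\|=N$ and $k\ge1$. Extending a path gives $T(\mathbf z+k\mathbf e_j)\ge T(\mathbf z)-kL$.

For the other direction, fix a $k$-element set $S\subset\{0,\dots,N+k-1\}$, and let $t_0<\dots<t_{N-1}$ list its complement. Consider the paths $(\mathbf v_t)$ to $\mathbf z+k\mathbf e_j$ such that $\mathbf v_{t+1}-\mathbf v_t=\mathbf e_j$ for every $t\in S$. Let $T_S$ be the maximum of $\sum_iX(\mathbf v_{t_i})$ over these paths.

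Deleting the steps at times in $S$ is a bijection from these paths to the paths $(\mathbf w_i)$ in $\Pi(\mathbf z)$, and
$$\mathbf v_{t_i}=\mathbf w_i+(t_i-i)\mathbf e_j.$$
Translating level $i$ by $(t_i-i)\mathbf e_j$, for each $i$, is an injective map on vertices, since it sends level $i$ into level $t_i$. Thus $T_S$ has the same law as $T(\mathbf z)$.

Every path to $\mathbf z+k\mathbf e_j$ arises for some $S$, so $T(\mathbf z+k\mathbf e_j)\le kL+\max_ST_S$. By Jensen's inequality and (3.1), for $\lambda>0$,
$$\mathbb E\max_ST_S\le\frac1\lambda\log\sum_S\mathbb Ee^{\lambda T_S}\le\mathbb ET(\mathbf z)+\frac1\lambda\log\binom{N+k}k+\frac{\lambda L^2N}2.$$
Optimizing over $\lambda$ and using $\binom{N+k}k\le(e(N+k)/k)^k$, we get
$$|\mathbb ET(\mathbf z+k\mathbf e_j)-\mathbb ET(\mathbf z)|\le kL+L\sqrt{2Nk\log\frac{e(N+k)}k}.$$
Take $\mathbf z=\lfloor n\mathbf x\rfloor$ and $k=\lfloor n(x_j+h)\rfloor-\lfloor nx_j\rfloor$, divide by $n$, and let $n\to\infty$. This gives the stated bound.

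The bound tends to $0$ with $h$, uniformly for bounded $\mathbf x$. Continuity follows by changing one coordinate at a time. $\square$

### 3.2. Unbounded weights

**Lemma 3.2.** *If $W\ge0$, then $\displaystyle\mathbb ET_W(\mathbf z)\le3d\,\|\mathbf z\|\int_0^\infty\mathbb P(W>s)^{1/d}\,ds$.*

*Proof.* We may assume that the integral is finite and that $N=\|\mathbf z\|\ge1$. By (2.4) it suffices to treat $W\sim\mathrm{Ber}(p)$. Call a vertex *open* if its weight is $1$.

Each set of open vertices on an optimal path is a chain (a totally ordered set) in $\{0,\dots,N-1\}^d$, of size at most $N$. There are $2^{T_W(\mathbf z)}$ such sets. A chain of size $k\le N$ is determined by $d$ nondecreasing sequences of length $k$, and there are $\binom{N+k-1}k\le(2N)^k/k!$ choices for each. Hence
$$\mathbb E\,2^{T_W(\mathbf z)}\le\sum_{k\ge0}\Big(\frac{(2Np^{1/d})^k}{k!}\Big)^d\le\exp(2dNp^{1/d}).$$
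Apply Jensen's inequality and note that $2/\log2<3$. $\square$

**Lemma 3.3.** *For all $L>0$ and $\mathbf z\in\mathbb Z_+^d$,*
$$-\|\mathbf z\|\int_{-\infty}^{-L}F(s)\,ds\le\mathbb ET_X(\mathbf z)-\mathbb ET_{X^{(L)}}(\mathbf z)\le3d\,\|\mathbf z\|\int_L^\infty(1-F(s))^{1/d}\,ds.$$

*Proof.* The upper bound follows from $X\le X^{(L)}+(X-L)_+$, together with (2.3) and Lemma 3.2.

For the lower bound, let $W=X\wedge L$ and $\delta=\mathbb EX^{(L)}-\mathbb EW=\int_{-\infty}^{-L}F(s)\,ds$. For every $c\in[-\infty,\infty)$,
$$\mathbb E\max(c,X^{(L)})\le\mathbb E\max(c,W+\delta).$$
Indeed, the left side equals $\mathbb E\max(c,W)$ if $c\ge-L$, and it equals $\mathbb EW+\delta$ otherwise.

As a function of a single weight $x$, the passage time is either constant or of the form $b+\max(c,x)$. So replacing the weights $X^{(L)}$ by $W+\delta$, one vertex at a time, never decreases its expectation. Therefore
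$$\mathbb ET_{X^{(L)}}(\mathbf z)\le\mathbb ET_W(\mathbf z)+\delta\|\mathbf z\|\le\mathbb ET_X(\mathbf z)+\delta\|\mathbf z\|.\qquad\square$$

*Proof of Theorem 2.1.* Both integrals in Lemma 3.3 are finite and tend to $0$ as $L\to\infty$. Hence $g$ is finite, and $g_{X^{(L)}}\to g$ uniformly on bounded sets. Each $g_{X^{(L)}}$ is continuous by Lemma 3.1, so $g$ is continuous. $\square$

## 4. Asymptotics near the boundary in two dimensions

Now let $d=2$, and write
$$\Gamma_W(\alpha)=g_W(1,\alpha)-(1+\alpha)\,\mathbb EW=\lim_{n\to\infty}n^{-1}D_W(n,\lfloor\alpha n\rfloor).$$
Theorem 2.2 is equivalent to $\Gamma_X(\alpha)/\sqrt\alpha\to2\sigma$. We prove this first for a fair coin, then for bounded weights, and then in general.

### 4.1. Bernoulli weights

Let $\xi(\mathbf v)$ be i.i.d. $\mathrm{Ber}(p)$, with $0<p<1$. The model of [21] has weights on edges. The edge from $\mathbf v$ to $\mathbf v+\mathbf e_1$ has weight $\xi(\mathbf v)$ if $v_2\ge1$, and every other edge has weight $0$. Let $G_{\mathbf u}(\mathbf z)$ be the largest weight of a directed path from $\mathbf u$ to $\mathbf z$ in this model, and let $G=G_{\mathbf 0}$. Then
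$$\mathbb EG(m,n)\le\mathbb ET_\xi(m,n)\le\mathbb EG(m+n,n+1).\tag{4.1}$$
The first inequality holds path by path. For the second, the injective map $(i,j)\mapsto(i+j,j+1)$ sends a path in $\Pi(m,n)$ to points $(t,y_t)$, $0\le t<m+n$, with $1\le y_0\le y_1\le\dots\le n+1$. The horizontal edges starting at these points all lie on one directed path to $(m+n,n+1)$.

We now add weights on the axes. For $0<\varepsilon<1-p$, set
$$q=p+\varepsilon,\qquad r=\frac{p(1-q)}{q(1-p)}\in(0,1).$$
Give the edges of the horizontal axis $\mathrm{Ber}(q)$ weights. Give the edges of the vertical axis $\mathrm{Geom}(r)$ weights, which take the value $k\ge0$ with probability $(1-r)r^k$ and have mean $r/(1-r)=p(1-q)/\varepsilon$. All the weights are independent. Let $G^\varepsilon\ge G$ be the resulting passage time from the origin.

**Lemma 4.1.** *$G^\varepsilon(m,0)$ is a sum of $m$ independent $\mathrm{Ber}(q)$ variables, and $G^\varepsilon(m,n)-G^\varepsilon(m,0)$ is a sum of $n$ independent $\mathrm{Geom}(r)$ variables.*

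*Proof.* The first claim holds by definition. For the second, consider a unit square. Let $I,J,I',J'$ be the increments of $G^\varepsilon$ along its south, west, north and east sides, and let $\xi$ be the weight of its north side. Then
$$I'=\max(I,J+\xi)-J,\qquad J'=\max(I,J+\xi)-I.$$
Suppose that $I\sim\mathrm{Ber}(q)$, $J\sim\mathrm{Geom}(r)$ and $\xi$ are independent. If $(I,J)=(1,0)$, then $(I',J')=(1,0)$. Otherwise $k=J-I\ge0$, and
$$(I,J)=(I,k+I),\qquad(I',J')=(\xi,k+\xi).$$
Given $J-I=k$, the odds that $I=1$ are $qr:(1-q)=p:(1-p)$, which are also the odds that $\xi=1$. So $(I',J')$ has the same law as $(I,J)$.

Start with the down-right path from $(0,n)$ to $(m,0)$ along the axes, and move it northeast across one square at a time. The weight $\xi$ of each new square is independent of the increments along the current path. By induction these increments remain independent, with law $\mathrm{Ber}(q)$ on horizontal edges and $\mathrm{Geom}(r)$ on vertical edges. The final path contains the east side of the rectangle. $\square$

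**Lemma 4.2.** (i) *For every $p\in[0,1]$, we have $D_\xi(m,n)\le2\sqrt{(m+n)(n+1)\,p(1-p)}$.*

(ii) *For $p=1/2$ and $0<\alpha<1$, we have $\sqrt\alpha-\alpha\le\Gamma_\xi(\alpha)\le\sqrt{\alpha(1+\alpha)}$.*

*Proof.* (i) The cases $p=0$ and $p=1$ are trivial. Otherwise, Lemma 4.1 gives
$$\mathbb EG(m,n)\le m(p+\varepsilon)+np(1-p)/\varepsilon$$
for $0<\varepsilon<1-p$. The same bound holds for $\varepsilon\ge1-p$, because $G(m,n)\le m$. Minimizing over $\varepsilon$ yields $\mathbb EG(m,n)\le mp+2\sqrt{mnp(1-p)}$. Now use (4.1).

(ii) The upper bound follows from (i). For the lower bound, we show that for the best $\varepsilon$ the axes contribute a negligible amount to $G^\varepsilon$.

Let $\mathbf z=(n,\lfloor\alpha n\rfloor)$, and let $\mathbf u\le\mathbf z$ range over points of the two axes. Write $A(\mathbf u)$ for the total axis weight between $\mathbf 0$ and $\mathbf u$. Splitting a path where it leaves the axes gives
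$$G^\varepsilon(\mathbf z)=\max_{\mathbf u}\{A(\mathbf u)+G_{\mathbf u}(\mathbf z)\}.$$
By the strong law, replacing each $A(\mathbf u)$ by its mean changes this maximum by $o(n)$. So Lemma 4.1 and the weak law show that, for each $\varepsilon\in(0,\frac12)$,
$$V_n(\varepsilon):=\frac1n\max_{\mathbf u}\Big\{\Big(\frac12+\varepsilon\Big)u_1+\Big(\frac1{4\varepsilon}-\frac12\Big)u_2+G_{\mathbf u}(\mathbf z)\Big\}\longrightarrow M(\varepsilon):=\frac{1-\alpha}2+\varepsilon+\frac\alpha{4\varepsilon}$$
in probability. The smooth function $M$ has its minimum at $\varepsilon_0=\sqrt\alpha/2\in(0,\frac12)$.

Let $\mathbf u^*$ attain the maximum in $V_n(\varepsilon_0)$, and let $\eta>0$ be small. Raising $\varepsilon$ by $\eta$ increases the coefficient of $u_1$ by $\eta$. Lowering $\varepsilon$ by $\eta$ increases the coefficient of $u_2$ by at least $\eta$. Since one coordinate of $\mathbf u^*$ is zero,
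$$\eta\,\frac{\|\mathbf u^*\|}n\le\max_\pm V_n(\varepsilon_0\pm\eta)-V_n(\varepsilon_0).$$
The right side converges in probability to $\max_\pm M(\varepsilon_0\pm\eta)-M(\varepsilon_0)=O(\eta^2)$. As $\eta$ is arbitrary, $\|\mathbf u^*\|/n\to0$ in probability. Hence $G_{\mathbf u^*}(\mathbf z)/n\to M(\varepsilon_0)$ in probability.

Since $G(\mathbf z)\ge G_{\mathbf u^*}(\mathbf z)\ge0$, Fatou's lemma and (4.1) give
$$g_\xi(1,\alpha)\ge M(\varepsilon_0)=\frac{1-\alpha}2+\sqrt\alpha.$$
Subtracting $(1+\alpha)/2$ completes the proof. $\square$

### 4.2. Universality

**Lemma 4.3.** *Let $X$ and $Y$ take values in $[-L,L]$ and have the same mean and variance. For all $\mathbf z$ and all $\beta>0$,*
$$|\mathbb ET_X(\mathbf z)-\mathbb ET_Y(\mathbf z)|\le3L^3\beta^2\|\mathbf z\|+\beta^{-1}\log|\Pi(\mathbf z)|.$$

*Proof.* For weights $w$, define
$$\Psi_w=\frac1\beta\log\sum_{\pi\in\Pi(\mathbf z)}\exp\Big(\beta\sum_{\mathbf v\in\pi}w(\mathbf v)\Big).$$
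Then $0\le\Psi_w-T_w(\mathbf z)\le\beta^{-1}\log|\Pi(\mathbf z)|$. Pass from $X$ to an independent field $Y$ by replacing one level at a time. It suffices to show that each of the $\|\mathbf z\|$ replacements changes $\mathbb E\Psi$ by at most $3L^3\beta^2$.

Fix a level and condition on the weights of all the other levels. Grouping paths by their vertex $\mathbf v$ in the chosen level gives
$$\beta\Psi_w=C+f(\beta),\qquad f(s)=\log\sum_{\mathbf v}\rho_{\mathbf v}e^{sw(\mathbf v)},$$
where the constant $C$ and the probability vector $\rho$ depend only on $\beta$ and the other levels. We have
$$f(0)=0,\qquad f'(0)=\sum\rho_{\mathbf v}w(\mathbf v),\qquad f''(0)=\sum\rho_{\mathbf v}w(\mathbf v)^2-\Big(\sum\rho_{\mathbf v}w(\mathbf v)\Big)^2.$$
Moreover, $f'''(s)$ is the third central moment of a distribution on $[-L,L]$, so $|f'''|\le8L^3$.

The conditional expectations of $f'(0)$ and $f''(0)$ are $\mu$ and $\sigma^2(1-\sum\rho_{\mathbf v}^2)$, whether the level carries $X$ or $Y$. By Taylor's theorem, the two conditional expectations of $f(\beta)$ differ by at most $2\cdot8L^3\beta^3/6\le3L^3\beta^3$. Divide by $\beta$. $\square$

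*Proof of Theorem 2.2.* First suppose that $X$ is bounded. Let $Y=\mu+\sigma(2\xi-1)$ with $\xi\sim\mathrm{Ber}(\frac12)$, and let $L$ bound both $|X|$ and $|Y|$. By (2.3) and Lemma 4.2(ii),
$$\Gamma_Y(\alpha)=2\sigma\,\Gamma_\xi(\alpha)=2\sigma\sqrt\alpha+O(\alpha).$$
Since $|\Pi(n,k)|=\binom{n+k}k\le(e(n+k)/k)^k$, Lemma 4.3 gives
$$|\Gamma_X(\alpha)-\Gamma_Y(\alpha)|\le3(1+\alpha)L^3\beta^2+\frac\alpha\beta\log\frac{e(1+\alpha)}\alpha.$$
Taking $\beta=\alpha^{1/3}$, we obtain
$$\Gamma_X(\alpha)=2\sigma\sqrt\alpha+O\big(\alpha^{2/3}\log(1/\alpha)\big).\tag{4.2}$$

Now let $X$ satisfy (2.2), and put $R=X-X^{(L)}$. By (2.4) and Lemma 4.2(i), applied to $R$ and to $-R$,
$$\Gamma_{\pm R}(\alpha)\le2\sqrt{\alpha(1+\alpha)}\;\Lambda_L,\qquad\text{where }\Lambda_L=\int_{|s|>L}\sqrt{F(s)(1-F(s))}\,ds.$$
By (2.3), we have $\Gamma_X\le\Gamma_{X^{(L)}}+\Gamma_R$ and $\Gamma_{X^{(L)}}\le\Gamma_X+\Gamma_{-R}$. Let $\sigma_L^2$ be the variance of $X^{(L)}$. Applying (4.2) to $X^{(L)}$ gives
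$$\limsup_{\alpha\downarrow0}\Big|\frac{\Gamma_X(\alpha)}{\sqrt\alpha}-2\sigma_L\Big|\le2\Lambda_L.$$
As $L\to\infty$, we have $\Lambda_L\to0$ by (2.2), and $\sigma_L\to\sigma$ by dominated convergence. $\square$

## 5. The growth models

For completeness we also derive the shape theorem [16, Theorem 5.1]. The last-passage growth process and its limiting shape are
$$B(t)=\{\mathbf x\in\mathbb R_+^d:T(\lfloor\mathbf x\rfloor)\le t\},\qquad B=\{\mathbf x\in\mathbb R_+^d:g(\mathbf x)\le1\}.$$
Their first-passage versions $C(t)$ and $C$ are defined in the same way from $-T_{-X}$ and $h=-g_{-X}$.

**Theorem 5.1.** *Suppose that $\int_0^\infty\mathbb P(|X|>s)^{1/d}\,ds<\infty$. Then, almost surely,*
$$T(\lfloor\mathbf x\rfloor)-g(\mathbf x)=o(\|\mathbf x\|)\qquad\text{as }\|\mathbf x\|\to\infty.\tag{5.1}$$
*If $\mu>0$, then for each $\varepsilon\in(0,1)$, almost surely $(1-\varepsilon)B\subseteq B(t)/t\subseteq(1+\varepsilon)B$ for all large $t$. The same holds for $C(t)$ and $C$ if $\inf_{\mathbf x\ne\mathbf 0}h(\mathbf x)/\|\mathbf x\|>0$.*

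*Proof.* Let $R=X-X^{(L)}$ and $\mathbf 1=(1,\dots,1)$. For $\|\mathbf z\|=n$,
$$|T_X(\mathbf z)-T_{X^{(L)}}(\mathbf z)|\le T_{|R|}(n\mathbf 1).$$
By Lemma 3.2, the mean of $n^{-1}T_{|R|}(n\mathbf 1)$ is at most $\eta_L=3d^2\int_L^\infty\mathbb P(|X|>s)^{1/d}\,ds$. By Kingman's subadditive ergodic theorem (see [10]), this ratio converges almost surely to the limit of its means.

Inequality (3.1) gives
$$\mathbb P\big(|T_{X^{(L)}}(\mathbf z)-\mathbb ET_{X^{(L)}}(\mathbf z)|>\delta\|\mathbf z\|\big)\le2e^{-\delta^2\|\mathbf z\|/(2L^2)},$$
which is summable over $\mathbf z$ for each $\delta>0$. By Borel–Cantelli, $\limsup|T(\mathbf z)-\mathbb ET(\mathbf z)|/\|\mathbf z\|\le2\eta_L$ almost surely, and $\eta_L\to0$ as $L\to\infty$.

Next, the functions $\mathbf y\mapsto n^{-1}D(\lfloor n\mathbf y\rfloor)$ are nondecreasing in each coordinate, and their pointwise limit is continuous by Theorem 2.1. They therefore converge uniformly on compact sets. Taking $n=\lceil\|\mathbf x\|\rceil$ and $\mathbf y=\mathbf x/n$ gives $\mathbb ET(\lfloor\mathbf x\rfloor)-g(\mathbf x)=o(\|\mathbf x\|)$. This proves (5.1).

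If $\mu>0$, then $g(\mathbf x)\ge\mu\|\mathbf x\|$, so (5.1) says that $T(\lfloor\mathbf x\rfloor)/g(\mathbf x)\to1$. The inclusions follow, since $T(\lfloor\cdot\rfloor)$ and $g$ are bounded on bounded sets. For the first-passage statement, apply (5.1) to $-X$ and argue in the same way. $\square$

## References

[1] Auffinger, A. and Damron, M. The scaling relation $\chi=2\xi-1$ for directed polymers in a random environment. arXiv:1211.0992.

[2] Baccelli, F., Borovkov, A. and Mairesse, J. (2000). Asymptotic results on infinite tandem queueing networks. *Probab. Theory Related Fields* **118** 365–405.

[3] Baik, J. and Suidan, T. M. A GUE central limit theorem and universality of directed first and last passage site percolation. arXiv:math/0412369.

[4] Basdevant, A.-L., Enriquez, N., Gerin, L. and Gouéré, J.-B. (2016). Discrete Hammersley's lines with sources and sinks. *ALEA* **13** 33–52.

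[5] Baslingker, J., Spivak, D. and Virág, B. (2026). The shape function of last passage percolation up to constants. arXiv:2611.24319.

[6] Bodineau, T. and Martin, J. (2005). A universality property for last-passage percolation paths close to the axis. *Electron. Comm. Probab.* **10** 105–112.

[7] Cator, E. and Groeneboom, P. (2005). Hammersley's process with sources and sinks. *Ann. Probab.* **33** 879–903.

[8] Chatterjee, S. (2005). A simple invariance theorem. arXiv:math/0508213.

[9] Comets, F., Shiga, T. and Yoshida, N. (2003). Directed polymers in a random environment: path localization and strong disorder. *Bernoulli* **9** 705–723.

[10] Durrett, R. (2019). *Probability: Theory and Examples*, 5th ed. Cambridge Univ. Press.

[11] Ganguly, S., Ginsburg, V. and Nam, K. (2024). Last passage percolation in hierarchical environments. arXiv:2411.08018.

[12] Glynn, P. W. and Whitt, W. (1991). Departures from many queues in series. *Ann. Appl. Probab.* **1** 546–572.

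[13] Hammersley, J. M. (1972). A few seedlings of research. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* **1** 345–394.

[14] Lin, H. and Seppäläinen, T. Properties of the limit shape for some last passage growth models in random environments. arXiv:1009.4967.

[15] Martin, J. B. (2002). Linear growth for greedy lattice animals. *Stochastic Process. Appl.* **98** 43–66.

[16] Martin, J. B. (2004). Limiting shape for directed percolation models. *Ann. Probab.* **32** 2908–2937. arXiv:math/0301055.

[17] McDiarmid, C. (1989). On the method of bounded differences. In *Surveys in Combinatorics, 1989* 148–188. Cambridge Univ. Press.

[18] McKeown, S. and Zhang, X. (2025). Near-the-axis universality in last passage percolation. arXiv:2509.25059.

[19] Ransford, J. (2023). Universality of directed polymers in the intermediate disorder regime. arXiv:2304.04871.

[20] Rost, H. (1981). Non-equilibrium behaviour of a many particle process: density profile and local equilibria. *Z. Wahrsch. Verw. Gebiete* **58** 41–53.

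[21] Seppäläinen, T. (1998). Exact limiting shape for a simplified model of first-passage percolation on the plane. *Ann. Probab.* **26** 1232–1250.

[22] Suidan, T. (2006). A remark on a theorem of Chatterjee and last passage percolation. *J. Phys. A* **39** 8977–8981.
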